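\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{OPTIMAL ELECTRO-WEAK FITS AT {\sc Clic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The indirect reach of a lepton collider for a heavy vector resonance
grows as $(sL)^{1/4}$, with a coefficient that depends on the observables
fitted, as long as statistical errors dominate. We determine the largest
coefficient allowed to any measurement: the 95\%~CL reach ends where the
resonance alone, without Standard Model amplitudes, would give one event. With
polarized electrons, a few angular moments come within a factor two of this mass
for arbitrary couplings. For the five-dimensional Standard Model, with charged
fermion pairs from 1~ab$^{-1}$ at 3~TeV and an ideal detector, they give 108~TeV
against an upper limit of 110~TeV. With both beams polarized, we construct a null
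test in Bhabha scattering which keeps the $(sL)^{1/4}$ growth for every neutral
vector coupled to electrons, even if luminosities, degrees of polarization and
angular acceptance are all unknown. The calculations are analytic and at Born
level.
\end{abstract}

%***********************************************************************
\section{Introduction}
%***********************************************************************

A vector boson too heavy to be produced still changes the rate and the angular
distribution of $e^+e^-\to f\bar f$. De Curtis, with Battaglia and
Dominici~\cite{dc,bdd}, studied this effect at {\sc Clic} through the cross
sections and forward-backward asymmetries of $\mu^+\mu^-$, $b\bar b$ and
$t\bar t$. For the five-dimensional Standard Model (5D~SM) they found a reach of
40--60~TeV with $L=1$~ab$^{-1}$ at $\sqrt s=3$--5~TeV. Their results follow the
law $M\propto(sL)^{1/4}$~\cite{leike}, which they derive from the interference
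with the photon under the assumption of statistical errors.

Later projections add channels, polarization and detector
effects~\cite{rizzo,bw,clic,ilc,chen,korsh,bhatt}. Each evaluates a chosen set of
observables with assumed systematic errors. This leaves open how much a better
analysis could gain, and whether the law holds when the apparatus is not known
well enough. We answer both questions with three results:
\begin{itemize}
\item a sharp upper limit on the coefficient of $(sL)^{1/4}$, valid for all
observables and detectors, eq.~(\ref{mmax});
\item explicit observables which reach at least 51\% of this mass for all
couplings, and 81--98\% in the four models fitted in~\cite{dc},
eq.~(\ref{twosided}) and Table~\ref{tab};
\item a test for which the law holds without any calibration of acceptance,
luminosity or polarization, eq.~(\ref{free}).
\end{itemize}
To our knowledge these results are new. The methods have precedents. The upper
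limit adapts to event rates the relation between statistical and Hilbert space
distance~\cite{wootters}, which has been applied to collider spin states
in~\cite{qfi}. Weighted moments and Fisher information are standard
tools~\cite{optimal}. Polarized Bhabha scattering was studied as a probe of
contact terms in~\cite{pp}, and the use of helicity reversals to eliminate the
beam polarizations goes back to Blondel~\cite{blondel}.

%***********************************************************************
\section{New Vector Resonances: Limits and Couplings}
%***********************************************************************

Dilepton searches at the {\sc Lhc} exclude the usual $Z'$ benchmarks below about
5~TeV~\cite{lhc}. The most recent indirect projection~\cite{bhatt}, for a 10~TeV
muon collider with 10~ab$^{-1}$, finds that the $Z'$ of the sequential standard
model (SSM) can be discovered at $5\sigma$ up to 63~TeV. For Kaluza-Klein (KK)
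excitations at {\sc Clic}, a fit to several final states gave a reach of about
$15\sqrt s$~\cite{rizzo}.

We work at Born level with $M_Z^2,m_t^2\ll s\ll M^2$, and also neglect $M_Z^2$ in
the $t$ channel. We take $\alpha=1/126$ and $\sin^2\theta_W=1/4$, close to the
running values at 3~TeV. The exchange of squared momentum $Q^2$ between an
electron of chirality $i$ and a fermion $f$ of chirality $j$ is then described by
\be
A_{ij}(Q^2)=a_{ij}\frac{s}{Q^2}-\epsilon\,b_{ij},\qquad
\epsilon=\frac{s}{M^2},\qquad
b_{ij}=\sum_m\frac{g^e_{mi}\,g^f_{mj}}{e^2}\frac{M^2}{M_m^2}.
\ee
The sum runs over the new vectors, of masses $M_m\ge M$ and chiral couplings
$g_m$. The SM term is $a_{ij}=4T_3^eT_3^f+\frac43Y^eY^f$. In the order
$(LL,RR;LR,RL)$,
\be
a^\ell=\tfrac23(2,2;1,1),\qquad a^u=-\tfrac29(5,4;2,1),\qquad
a^d=\tfrac29(4,2;1,-1).
\label{sm}
\ee

For a single $Z'$ we write $b_{ij}=c\,q^e_iq^f_j$. With the usual coupling
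$\sqrt{5/3}\,e/\cos\theta_W$ for the $E_6$ models, $c$ and the charges
$(q_L,q_R)$ are
\[
\begin{array}{c|cccc}
 & c & \ell & u & d\\ \hline
{\rm SSM} & 1/27 & (-3,3) & (4,-2) & (-5,1)\\
\chi & 1/18 & (3,1) & (-1,1) & (-1,-3)\\
\eta & 1/27 & (1,2) & (-2,2) & (-2,-1)
\end{array}
\]
In the 5D~SM the level $m$ has mass $mM$ and $\sqrt2$ times the SM couplings.
The tower therefore gives $b=c\,a$ with $c=2\sum m^{-2}=\pi^2/3$~\cite{tower}.
In~\cite{dc} only the first level, $c=2$, was kept.

Let $y=(1-\cos\theta)/2=-t/s$ and $n=4\pi\alpha^2L/3s$, so that $n=11415$ for
1~ab$^{-1}$ at 3~TeV. For unpolarized beams the event distributions are
\begin{align}
\frac{dN_f}{dy}&=\frac{3nN_c}{4}\Big[(1-y)^2(A_{LL}^2+A_{RR}^2)
 +y^2(A_{LR}^2+A_{RL}^2)\Big]_{Q^2=s}\qquad(f\neq e),\label{ann}\\
\frac{dN_e}{dy}&=\frac{3n}{4}\Big[(1-y)^2\sum_{i=L,R}
 \big(A_{ii}(s)+A_{ii}(t)\big)^2+2y^2A_{LR}(s)^2+2A_{LR}(t)^2\Big].\label{bha}
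\end{align}
The last term of (\ref{bha}) comes from beams of equal helicity, and all the
others from beams of opposite helicity.

We define the reach by the term of order $\epsilon^2$ in $\Delta\chi^2$, that is
by the Fisher information. Writing $\Delta\chi^2=n\epsilon^2K$ and requiring
$\Delta\chi^2=3.84$ gives
\be
M=22.15~{\rm TeV}\times K^{1/4}
\left(\frac{sL}{9~{\rm TeV^2\,ab^{-1}}}\right)^{1/4}.
\label{reach}
\ee
The analysis enters only through $K$, which is a quadratic form in $b$.

%***********************************************************************
\section{Maximal Sensitivity to $Z'$ and KK Excitations at {\sc Clic}}
%***********************************************************************

\paragraph{Upper limit.}
Decompose the beams into pure states, and collect the amplitudes for all initial
and final states in a vector $\Psi$. Weight each component by the square root of
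its luminosity, flux and phase space factors, so that $\|\Psi\|^2$ is a number of
events. Write $\Psi=\Psi_0+\Psi_X$, where $\Psi_0$ is the SM prediction. Then
$N_X=\|\Psi_X\|^2$ is the number of events that the new amplitude would produce
by itself.

Any detector and analysis sort events into classes $k$ with Poisson means
$\lambda_k=\langle\Psi|O_k|\Psi\rangle$, where $O_k\ge0$ and $\sum_kO_k\le1$.
This covers losses, misidentification, arbitrarily fine binning and spin
measurements. Since $\sqrt{\lambda_k}=\|O_k^{1/2}\Psi\|$, the triangle inequality
gives
\be
\sum_k\Big(\sqrt{\lambda_k}-\sqrt{\lambda_k^0}\Big)^2\le
\sum_k\|O_k^{1/2}\Psi_X\|^2\le N_X ,
\label{hell}
\ee
where $\lambda_k^0$ are the SM means. A background added to both hypotheses only
reduces the left side. For small deviations, four times the left side is
$\sum_k(\lambda_k-\lambda_k^0)^2/\lambda^0_k$. By the Cram\'er-Rao inequality no
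function of the counts gives more, and therefore
\be
\Delta\chi^2\le4N_X .
\label{four}
\ee
A 95\%~CL effect requires $N_X\ge0.96$, whatever the SM amplitudes are.

Setting $a=0$ in (\ref{ann}) and integrating gives
$N_X=\frac14n\epsilon^2N_c\sum_{ij}b_{ij}^2$. In (\ref{bha}) it gives
$n\epsilon^2(b_{LL}^2+b_{RR}^2+2b_{LR}^2)$, four times the result for a muon with
the same couplings. For charged fermion pairs we obtain
\be
K\le K_{\max}=\sum_f\nu_f\sum_{ij}(b^f_{ij})^2,\qquad
\nu_e=4,\quad\nu_\mu=\nu_\tau=1,\quad\nu_q=3 .
\label{kmax}
\ee
For a single $Z'$ this depends only on the ratios
$\gamma_f=\Gamma(Z'\to f\bar f)/M=N_c(g_L^2+g_R^2)/24\pi$:
\be
M\le M_{\max}=\left[\frac{48\pi}{\Delta\chi^2}\,\gamma_e
\Big(3\gamma_e+\sum_f\gamma_f\Big)\,sL\right]^{1/4}.
\label{mmax}
\ee

Since $N_X$ is linear in the beam density matrix, (\ref{kmax}) holds for every
running plan which is unpolarized on average. Within this class it is sharp. If
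the helicities and the angle are all resolved, each $\lambda_k$ is the square of
one real amplitude, and (\ref{hell}) becomes an equality as $\epsilon\to0$. A net
electron polarization $P$ multiplies $M_{\max}^4$ by
$1-P(g_L^2-g_R^2)/(g_L^2+g_R^2)$, with $g_{L,R}$ the electron couplings.
Beamstrahlung replaces $sL$ by the smaller quantity $\int s'dL(s')$. Other final
states, if used, add their own $N_X$.

The exponent $1/4$ cannot be improved by exploiting rare events either. For
independent Poisson counts, the probabilities ${\cal P}_0$ and ${\cal P}$ of a
data set under the two hypotheses satisfy
\[
\sum_{\rm data}\sqrt{{\cal P}_0{\cal P}}
=\exp\Big[-\tfrac12\sum_k\big(\sqrt{\lambda_k}-\sqrt{\lambda_k^0}\big)^2\Big]
\ge e^{-N_X/2}.
\]
Let a test reject one hypothesis with probability $\alpha_0$ when it is true and
$\alpha_1$ when the other is true. The Cauchy-Schwarz inequality, applied to the
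rejection region and to its complement, bounds the left side by
$\sqrt{\alpha_0\alpha_1}+\sqrt{(1-\alpha_0)(1-\alpha_1)}$. For $\alpha_0\le0.05$
and $\alpha_1\ge1/2$ this forces $N_X\ge0.33$. Thus, with no Gaussian
approximation, no test has a median 95\%~CL reach above $1.31\,M_{\max}$.

For the SSM at the muon collider of~\cite{bhatt}, eq.~(\ref{mmax}) with
$\Delta\chi^2=25$ gives 85~TeV. No refinement of that fit can therefore raise its
63~TeV by more than about 35\%.

\paragraph{Annihilation channels.}
We next show that the limit can be approached with no measurement of final spins.
The positrons are unpolarized, and the luminosity is shared equally between
electron polarizations $P=\pm0.8$. In one run, the two combinations in
(\ref{ann}) become $U-2\epsilon u$ and $V-2\epsilon v$, where
\[
U=(1-P)a_{LL}^2+(1+P)a_{RR}^2,\qquad u=(1-P)a_{LL}b_{LL}+(1+P)a_{RR}b_{RR},
\]
and $V,v$ follow by $LL\to LR$, $RR\to RL$. Put $S=U+V$ and $B=(U-V)/S$. We use
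only the number of events, $N=nN_cS/4$, and the mean of $\cos\theta$. The latter
equals $B/2$, has variance $(2/5-B^2/4)/N$ and is uncorrelated with $N$. Hence
$\Delta\chi^2=N[(\delta S/S)^2+(\delta B)^2/(8/5-B^2)]=n\epsilon^2N_cK_f$, with
\be
K_f=\frac{(u+v)^2}{S}+\frac{(Vu-Uv)^2}{S\,(UV+\frac3{20}S^2)} ,
\label{kf}
\ee
to be averaged over the two runs.

Without the term $\frac3{20}S^2$, the right side would be identically
$u^2/U+v^2/V$. From (\ref{sm}), $U/V$ is 4 for leptons, 6.5 or 13 for up quarks,
and 14.8 or 5.2 for down quarks. It follows that
\[
K_f\ge\frac{UV}{UV+\frac3{20}S^2}\Big(\frac{u^2}U+\frac{v^2}V\Big)
\ge0.283\Big(\frac{u^2}U+\frac{v^2}V\Big).
\]
Furthermore
\[
\frac{u^2}{U}=(1-P)b_{LL}^2+(1+P)b_{RR}^2
-\frac{1-P^2}{U}(a_{LL}b_{RR}-a_{RR}b_{LL})^2 .
\]
Let $\rho=(a_{LL}^2-a_{RR}^2)/(a_{LL}^2+a_{RR}^2)$. The average of $1/U$ over the
runs is $1/[(a_{LL}^2+a_{RR}^2)(1-P^2\rho^2)]$. Applying Cauchy-Schwarz to the
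last term, we find
\[
\Big\langle\frac{u^2}U\Big\rangle\ge
\frac{P^2(1-\rho^2)}{1-P^2\rho^2}\,(b_{LL}^2+b_{RR}^2),
\]
and likewise for $v^2/V$. Every pair in (\ref{sm}) has $|\rho|\le3/5$, so the
prefactor is at least 0.532. We conclude that
$\langle K_f\rangle\ge0.15\sum_{ij}b_{ij}^2$ for all $b$.

\paragraph{Bhabha scattering.}
To first order in $\epsilon$, eq.~(\ref{bha}) with polarized electrons reads
\be
\frac{dN_e}{dy}=\frac{2n}{3}\,\frac{1+E+3\epsilon yF}{y^2},\qquad
\begin{array}{l}E=4(1-y)^4+y^4,\\[2pt] F=2p(1-y)^3+r(1-y^3),\end{array}
\label{bhalin}
\ee
where $p=(1-P)b_{LL}+(1+P)b_{RR}$ and $r=b_{LR}$. We sum over the events the two
weights $y(1-y)^k$, $k=1,2$, which suppress the forward peak. The sums shift by
$2n\epsilon h_k$ and have covariance $\frac23nG_{kl}$, where
$h_k=\int(1-y)^kF\,dy$ and $G_{kl}=\int(1-y)^{k+l}(1+E)\,dy$. In the limit of
full angular coverage,
\[
h_1=\frac{2p}5+\frac{9r}{20},\quad h_2=\frac p3+\frac{19r}{60},\quad
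G_{11}=\frac{32}{35},\quad G_{12}=\frac{211}{280},\quad G_{22}=\frac{407}{630}.
\]
This gives
\be
K_e=6\,h^TG^{-1}h=1.053\,p^2+2.267\,pr+2.037\,r^2 .
\label{ke}
\ee
Let $p_\pm=b_{LL}\pm b_{RR}$. Averaging over the runs sends $p^2$ to
$p_+^2+0.64\,p_-^2$ and $pr$ to $p_+r$. The electron term of $K_{\max}$ is
$2p_+^2+2p_-^2+8r^2$. Subtracting $1/14$ of it from $\langle K_e\rangle$ leaves
$0.910\,p_+^2+2.267\,p_+r+1.465\,r^2+0.531\,p_-^2$, which is positive because
$2.267^2<4\times0.910\times1.465$.

Adding all channels, we have shown for an ideal detector and arbitrary couplings
that
\be
\tfrac1{14}K_{\max}\le K\le K_{\max},\qquad
0.51\,M_{\max}\le M\le M_{\max}.
\label{twosided}
\ee
In particular, no choice of couplings can cancel the interference. The benchmark
models lie much closer to the upper limit, as Table~\ref{tab} shows.

\begin{table}[t]
\begin{center}
\begin{tabular}{cc|cccc|cc|cc}
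 & $|P|$ & $K_e/c^2$ & $K_\mu/c^2$ & $K_u/c^2$ & $K_d/c^2$ & $K$ & $K_{\max}$
 & $M$ & $M_{\max}$\\ \hline
SSM & 0 & 138.9 & 182.9 & 160.3 & 281.3 & 6.14 & 12.89 & 34.9 & 42.0\\
 & 0.8 & 138.9 & 182.9 & 171.4 & 332.6 & 6.92 & & 35.9 & \\
$\chi$ & 0 & 191.7 & 67.8 & 3.60 & 36.9 & 2.14 & 5.19 & 26.8 & 33.4\\
 & 0.8 & 234.8 & 86.3 & 7.86 & 45.4 & 2.74 & & 28.5 & \\
$\eta$ & 0 & 57.2 & 20.1 & 0.82 & 6.53 & 0.224 & 1.008 & 15.2 & 22.2\\
 & 0.8 & 63.2 & 22.7 & 12.2 & 11.8 & 0.445 & & 18.1 & \\
5D SM & any & 12.43 & 4.44 & 2.27 & 1.09 & 558 & 616 & 108 & 110
\end{tabular}
\caption{\it The 95\%~CL reach $M$ of the angular moments and the upper limit
$M_{\max}$, in TeV, for 1~ab$^{-1}$ at 3~TeV. The entries follow from
eqs.~(\ref{reach}), (\ref{kmax}), (\ref{kf}) and (\ref{ke}), with
$K=K_e+2K_\mu+9K_u+9K_d$. Perfect efficiency, flavour tagging and charge
identification are assumed for $M$, but are not needed for $M_{\max}$.}
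\label{tab}
\end{center}
\end{table}

\paragraph{The 5D SM.}
Here all annihilation amplitudes are multiplied by $1-x$, with $x=\pi^2s/3M^2$.
Counting events then saturates (\ref{four}) in these channels, without any flavour
or charge tagging. The best possible reach in charged fermion pairs is thus fixed
between 108 and 110~TeV at 3~TeV, and between 139 and 142~TeV at 5~TeV, for
1~ab$^{-1}$.

For a closer comparison with the 40~TeV of~\cite{dc}, we use the errors quoted
there on the $\mu$, $b$ and $t$ cross sections: 1.0, 1.2 and 1.4\%. They give
$\Delta\chi^2=8.82\times10^4x^2$, or $M=67$~TeV. This first gain is due to known
ingredients, namely the full tower and a one-parameter fit. The muon error
corresponds to an effective efficiency $\xi=10^4/(10n/9)=0.79$. We assume the same
value for electrons in $|\cos\theta|<0.98$, and use the weight $y(1-y)$ alone.
With $\epsilon\to x$, $p=8/3$ and $r=2/3$, this range gives $h_1=1.308$ and
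$G_{11}=0.8656$. Bhabha scattering then adds
$6\xi nx^2h_1^2/G_{11}=1.07\times10^5x^2$, more than the other three channels
together, and the reach becomes 82~TeV.

\paragraph{Identification of the model.}
The derivation of (\ref{twosided}) applies equally to the difference of two
models. Suppose that model 1 is true and that the mass in model 2 is left free, as
in~\cite{osland,bhatt}. Let $\varphi$ be the angle between $b_1$ and $b_2$ in the
scalar product defined by $K$. The minimum of $K(b_1-\tau b_2)$ over $\tau\ge0$ is
$K(b_1)\sin^2\varphi$ if $\cos\varphi>0$, and $K(b_1)$ otherwise. The reach is
accordingly multiplied by $\sqrt{\sin\varphi}$ or left unchanged.

For unpolarized beams, (\ref{kf}) and (\ref{ke}) give $\cos\varphi=-0.28$ between
the SSM and the $\chi$ model, and $0.68$ between the SSM and the 5D~SM. Under the
conditions of Table~\ref{tab}, an SSM boson is separated at 95\%~CL from a $\chi$
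boson of any mass up to 35~TeV, and from a KK tower of any scale up to 30~TeV. In
the scalar product of $K_{\max}$ the cosines are 0.11 and 0.48, so no fit can
extend these ranges beyond 42 and 39~TeV. For reference, the fit of~\cite{dc},
which includes detector effects, separates the SSM from the $\chi$ model at 86\%~CL
at 20~TeV.

%***********************************************************************
\section{Indirect Sensitivity without Calibration}
%***********************************************************************

In the annihilation channels, the 5D~SM cannot be told apart from a change of
luminosity. A common normalization error $\delta$ therefore stops the growth of
their reach at $2x=1.96\,\delta$. For $\delta=1\%$ this is 55~TeV at
$\sqrt s=3$~TeV, however large $L$ is.

\paragraph{Unknown normalization.}
The mean $\bar w$ of $y(1-y)=\frac14\sin^2\theta$ over Bhabha events does not
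depend on the normalization. For the 5D~SM in $|\cos\theta|<0.98$,
\[
\int\frac{1+E}{y^2}dy=438.7,\qquad\int\frac{(1-y)(1+E)}{y}dy=13.15,\qquad
\int\frac Fy\,dy=17.79 .
\]
Thus $\bar w=0.02997$, and the weight $y(1-y)-\bar w$ gives
\be
\Delta\chi^2=6\xi nx^2\,\frac{(h_1-17.79\,\bar w)^2}{G_{11}-13.15\,\bar w}
=7.6\,\xi nx^2 .
\ee
For $\xi=0.79$ this single observable reaches 63~TeV, and the reach keeps growing
as $(sL)^{1/4}$. It does require knowing how the efficiency varies with angle.

\paragraph{Unknown acceptance, luminosities and polarizations.}
That requirement disappears if both beams are polarized. Form two samples, labelled
$\pm$, in which the fractions of collisions with opposite helicities are
$(1+\Pi_\pm)/2$, with $\Pi_+\ne\Pi_-$. Each sample is shared equally between one
setting and the setting with both helicities reversed, so that terms linear in a
single polarization cancel. We assume only that the efficiency $\xi(y)$ is the
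same for the two samples, as rapid reversals would ensure. From (\ref{bha}), with
$p=b_{LL}+b_{RR}$,
\be
\frac{dN_\pm}{dy}=\frac{2n_\pm\,\xi(y)}{3y^2}\,(1+3\epsilon ry)
\Big[(1+\Pi_\pm)(E+3\epsilon\Phi)+1-\Pi_\pm\Big],
\ee
to first order in $\epsilon$, where
\[
\Phi(y)=y\,[\,2p(1-y)^3-r(y^3+E)\,].
\]
The efficiency cancels in $R(y)=dN_+/dN_-$. In the SM, $R$ depends on the angle
only through $E(y)$, whatever $n_\pm$ and $\Pi_\pm$ are. Now $E$ is not monotonic:
it falls from 4 to a minimum of 0.231 at $y=0.614$, and rises again to 1. This
gives the null test
\be
R(y)=R(y')\qquad{\rm whenever}\qquad E(y)=E(y'),
\label{null}
\ee
which contains no property of the beams or of the detector. A new vector violates
it in proportion to $\Delta\Phi=\Phi(y)-\Phi(y')$.

To find the sensitivity, use the likelihood of the label $\pm$ of each event,
given its angle. The odds are $R(y)$, so this likelihood does not involve
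$\xi(y)$, and
\[
\Delta\chi^2=\int\frac{dN_+\,dN_-}{dN_++dN_-}\,(\delta\ln R)^2 .
\]
A variation of $n_\pm$ or $\Pi_\pm$ adds a function of $E$ to $\delta\ln R$.
Minimizing over \emph{all} functions of $E$ therefore gives a lower bound on the
profiled $\Delta\chi^2$.

Let the true values be $n_\pm=n/2$ and $\Pi_\pm=\pm\Pi$, with
$\Pi=|P_{e^-}P_{e^+}|$, and let $\xi(y)\ge\xi_0$ in the range used. With
$H=(1+E)^2-\Pi^2(1-E)^2$, the signal and the measure are
\[
\delta\ln R=\frac{12\,\epsilon\,\Pi\,\Phi}{H},\qquad
\frac{dN_+\,dN_-}{dN_++dN_-}=\frac{n\,\xi H}{6(1+E)}\,\frac{dE}{y^2|dE/dy|}.
\]
At each $E$ there are two angles, with measures $\mu,\mu'$ and signals
$\sigma,\sigma'$. The minimum over $\kappa$ of
$\mu(\sigma-\kappa)^2+\mu'(\sigma'-\kappa)^2$ is
$(\sigma-\sigma')^2/(1/\mu+1/\mu')$. Using $H\le(1+E)^2$, we obtain
\be
\Delta\chi^2\ge24\,\xi_0\,\Pi^2\,n\epsilon^2
\int\frac{(\Delta\Phi)^2\,dE}{(1+E)^3\,\Omega},
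\label{free}
\ee
where $\Omega$ is the sum of $y^2|dE/dy|$ at the two angles. We integrate over
$5/16\le E\le65/81$, which needs only $|\cos\theta|<0.9$. Three pairs in this
range are
\[
\begin{array}{ccccc}
E & y & y' & \Delta\Phi & \Omega\\ \hline
0.3125 & 1/2 & 0.7357 & 0.098\,p+0.304\,r & 1.08\\
0.5440 & 2/5 & 0.8582 & 0.168\,p+0.766\,r & 2.34\\
0.8025 & 1/3 & 0.9465 & 0.197\,p+1.282\,r & 3.55
\end{array}
\]
The first and last expressions for $\Delta\Phi$ are linearly independent, with
determinant 0.065. By continuity, the integral in (\ref{free}) is a positive
definite form in $(p,r)$. Moreover $p$ is a sum of squares of electron couplings,
so it is positive for any set of neutral vectors coupled to electrons. Since
$n\epsilon^2\propto sL/M^4$, the reach grows as $(sL)^{1/4}$ for every such model.

For the 5D~SM, the integrand at the three points is 0.088, 0.107 and 0.092, and
the trapezoidal rule estimates the integral as 0.048. With polarizations of 0.8
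and 0.6 and $\xi_0=0.79$, this corresponds to about 27~TeV for 1~ab$^{-1}$ at
3~TeV. This is below the reach of a calibrated fit of the same data, but the
signal cannot be imitated by an error in the acceptance, the luminosities or the
degrees of polarization.

%***********************************************************************
\section{Conclusions}
%***********************************************************************

The law $M\propto(sL)^{1/4}$ is optimal for heavy vector resonances, and for a
$Z'$ its best coefficient is fixed by the partial widths. Simple angular moments
come within a factor two of the limit for all couplings, and within 3\% for the
5D~SM. With two polarized beams, the relation (\ref{null}) preserves the law
without calibration of the beams or of the acceptance.

Our numbers are Born-level values and are not meant to replace detector-level
projections such as~\cite{clic,bhatt}; the upper limit shows how far fits of that
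kind can still be improved. Eq.~(\ref{four}) holds for the exact amplitudes, but
radiative corrections change the value of $N_X$. They must also be included in the
SM predictions for the moments and for $E(y)$. As in~\cite{dc}, the theoretical
error on those predictions has not been taken into account.

\end{document}
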